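\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\begin{center}
{\Large\bf CP violation in semi--leptonic top quark decays\\ with light or heavy superpartners}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the leading CP--violating rate asymmetry of $t\to b\ell^+\nu$ in the MSSM, for arbitrary phases, when the top quark has no two body decay into superpartners. If the $\chi^+\chi^0$ cut is open, we reduce the complete one--loop asymmetry to a finite sum of Legendre functions. Above threshold it reaches 0.94\% within the mass limits for which 0.55\% was the largest known value. For a chargino above 100 GeV and sfermions above 1 TeV, we prove that no choice of phases gives more than 0.055\% for lepton pair masses above 100 GeV. If the cut is closed, as present data favour, the semi--leptonic width still has an asymmetry. We obtain its leading term for arbitrary masses. It comes from box diagrams and the $W$ width, and falls as the fourth power of the superpartner mass.
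\end{abstract}

\section{Introduction}

The top quark decays before it hadronizes, and the Standard Model (SM) predicts almost no CP violation in its decays. A difference between the partial widths of $t$ and $\bar t$ would therefore signal new physics \cite{review}. Such a difference needs both a CP--odd phase and an absorptive phase. The MSSM has several phases of the first kind. The difficulty is to find the second.

Most calculations take it from a two body decay into superpartners. Grzadkowski and Keung used the $\tilde t\tilde g$ cut \cite{GK}. Christova and Fabbrichesi \cite{CF}, Bar--Shalom, Atwood and Soni \cite{BAS}, and Aoki and Oshimo \cite{AO} used the $\tilde t\chi^0$ cut, for which Ref.~\cite{BAS} found at most 0.3\%. Bi and Dai \cite{BD} considered a top squark too heavy for these cuts. They observed that a $\chi^+\chi^0$ cut opens in $t\to b\ell^+\nu$ when the lepton pair mass is large. Keeping the phase of $A_t$ and the lightest chargino and neutralino, they integrated three diagrams numerically and found asymmetries near 0.1\%, with a maximum of 0.55\%. They left the other phases open, and noted that heavier superpartners could give an asymmetry only beyond one loop.

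The heavy case is now the relevant one. In simplified models with a light neutralino, top squarks are excluded up to 1.3 TeV \cite{CMS}. A global fit with a light bino puts the next neutralino above about 760 GeV \cite{GAMBIT}. We know of no MSSM calculation of the asymmetry for this case.

In this work we treat both cases, with all phases. There are three results.

(1). With the cut open, Eq.~(\ref{open}) gives the complete one--loop asymmetry in closed form. An exactly solvable point gives 0.94\%.

(2). The closed form implies the bound (\ref{bound}), valid for all phases and mixings.

(3). With the cut closed, Eq.~(\ref{closed}) gives the leading asymmetry of the whole semi--leptonic width. No superpartner needs to be light.

Some ingredients are known. Ref.~\cite{BAS} gives the one--loop graphs of the crossed process $u\bar d\to t\bar b$, with all phases, in terms of Passarino--Veltman functions. The use of the $W$ width as an absorptive phase, and the subtraction that CPT then requires, were developed for CKM and charged Higgs phases in Refs.~\cite{EHS,Liu}. Ref.~\cite{Kiers} applied them to four--quark operators in $t\to b\bar bc$. Our partial wave method is the standard one of Ref.~\cite{JW}.

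Section 2 states the assumptions. Section 3 derives the two formulae and section 4 evaluates them. Sections 5 and 6 contain a discussion and a summary. The couplings, helicity amplitudes and box integrals are in appendices A, B and C.

\section{CP violating phases and couplings}

We use the $R$--parity conserving MSSM with flavour diagonal soft terms and a unit CKM matrix. As in Ref.~\cite{BD}, the only quark or lepton mass and Yukawa coupling that we keep are those of the top quark,
\[
m\equiv m_t,\qquad y=\frac{gm}{\sqrt2\,m_W\sin\beta}.
\]
The parameters $M_1$, $M_2$, $\mu$ and $A_t$ are complex and unrelated. We sum over all charginos $\chi^+_j$ and neutralinos $\chi^0_i$.

We assume that the gluino and the charged Higgs boson are heavier than the top quark. We also assume that $m$ is below the total mass of any two sfermions, of a top squark and a neutralino, and of a bottom squark and a chargino. The only supersymmetric cut of a one--loop graph is then $\chi^+\chi^0$.

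Let $f=(U,D)$ be a quark or lepton doublet. We write $f=t$ for $(t,b)$ and $f=\ell$ for $(\nu,\ell)$. Let $S$ be a scalar partner of $U$ (up type) or of $D$ (down type). The interactions are
\begin{align}
{\cal L}={}&-\frac{g}{\sqrt2}W^-_\mu\bar D\gamma^\mu P_LU
-gW^+_\mu\bar\chi^+_j\gamma^\mu(O_LP_L+O_RP_R)\chi^0_i\nonumber\\
&-S^*\big[\bar\Psi_1(a_SP_L+d_SP_R)U+c_S\bar\Psi_2P_LD\big]+{\rm H.c.}
\label{lag}
\end{align}
Here $(\Psi_1,\Psi_2)=(\chi^0_i,\chi_j^{+c})$ for up type $S$, and $(\chi^+_j,\chi^0_i)$ for down type $S$. Their masses are $m_1$ and $m_2$. The scalar couplings enter only through
\begin{equation}
V_S=c_S^*a_S,\qquad T_S=c_S^*d_S .
\end{equation}
We suppress the indices $i,j$ on $O_{L,R}$, $V_S$ and $T_S$. For the light doublets $T_S=0$. Appendix A lists the couplings.

\section{Calculation}

Let $s$ be the squared mass of the lepton pair. Away from the $W$ pole the tree--level spectrum is proportional to
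\begin{equation}
w(s)=\frac{(m^2-s)^2(m^2+2s)}{(s-m_W^2)^2}.
\end{equation}
For unpolarized top quarks we define
\begin{equation}
A(s)=\frac{d\Gamma/ds-d\bar\Gamma/ds}{d\Gamma/ds+d\bar\Gamma/ds},\qquad
A^{t,e}_{CP}=\frac{\int_{L_{t,e}}^{m^2}ds\,w(s)A(s)}{\int_{L_{t,e}}^{m^2}ds\,w(s)} .
\end{equation}
These are the observables of Ref.~\cite{BD}. The limit $L_t$ is the lowest $\chi^+\chi^0$ threshold, which we take to lie well above the $W$ pole, and $L_e=(100~{\rm GeV})^2$.

\subsection{The cut is open}

By the Cutkosky rule the amplitude acquires the term
\begin{equation}
M_{\rm abs}=\frac i2\sum\int d\Phi_2\;
M(\ell^+\nu\to\chi^+\chi^0)^*\,M(t\to b\chi^+\chi^0).
\end{equation}
Each factor has three kinds of tree graphs: $W$ exchange, up type exchange and down type exchange. Their products give all the self--energy, triangle and box cuts. The tree amplitude $M_0$ produces the leptons with angular momentum $J=1$. Hence only the $J=1$ part of each factor is needed.

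Work in the rest frame of the pair. The chargino and neutralino have masses $m_+,m_0$, energies $E_+,E_0$ and momentum $k$. Put
\[
p_\pm=\sqrt{E_+\pm k},\quad r_\pm=\sqrt{E_0\pm k},\quad
P=\frac{m^2-s}{2\sqrt s},\quad \tau=\frac{3m\sqrt s}{m^2+2s}.
\]
Their four spin states are labelled by $\alpha,\beta=\pm1$, with the scalar product
\begin{equation}
(X,X')=\sum_{\alpha,\beta}(2-\delta_{\alpha\beta})X^*_{\alpha\beta}X'_{\alpha\beta}.
\end{equation}
Appendix B shows that the $J=1$ amplitude from the doublet $f$ is
\begin{equation}
\frac{g^2}{\sqrt2}\,\frac{K+\kappa H^f}{m_W^2-s},\qquad
\kappa=\frac{s-m_W^2}{\sqrt2\,g^2}.
\label{pw}
\end{equation}
The two vectors come from $W$ and sfermion exchange:
\begin{align}
K_{\alpha\beta}={}&O_L\,p_{-\alpha}r_\beta+O_R\,p_\alpha r_{-\beta},\\
H^f_{\alpha\beta}={}&\sum_{S\ {\rm up}}p_{-\alpha}\big[V_S\,r_\beta\hat G^V_{\alpha\beta}+T_S\,r_{-\beta}\hat G^T_\alpha\big]\nonumber\\
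&-\sum_{S\ {\rm down}}r_{-\beta}\big[V_S\,p_\alpha\hat G^V_{\beta\alpha}+T_S\,p_{-\alpha}\hat G^T_\beta\big].
\end{align}
The kinematic functions are
\begin{align}
2Pk\,\hat G^V_{\alpha\alpha}&=Q_0-\frac{3\alpha m^2Q_1-2(m^2-s)Q_2}{m^2+2s},\nonumber\\
2Pk\,\hat G^V_{\alpha,-\alpha}&=Q_0-\frac{3\alpha sQ_1+(m^2-s)Q_2}{m^2+2s},\label{Ghat}\\
2Pk\,\hat G^T_\alpha&=\tau\,(Q_0-\alpha Q_1).\nonumber
\end{align}
Here $Q_0=\frac12\ln\frac{z+1}{z-1}$, $Q_1=zQ_0-1$ and $Q_2=\frac12(3zQ_1-Q_0)$ are evaluated at
\begin{equation}
z_S=\frac{m_S^2-m_2^2-2PE_2}{2Pk},
\end{equation}
where $E_2$ is the energy of $\Psi_2$. For $f=\ell$ one sets $m=0$ throughout. Under our assumptions the exchanged scalar is never on shell, so $|z_S|>1$ and the $\hat G$ are real.

The two body phase space is $k/(4\pi\sqrt s)$, and the angular average gives a factor $1/3$. Summed over spins and integrated over angles,
\begin{equation}
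\frac{\sum M_{\rm abs}M_0^*}{\sum|M_0|^2}
=\sum_{ij}\frac{i\,g^2k}{24\pi\sqrt s\,(m_W^2-s)}\,(K+\kappa H^\ell,\,K+\kappa H^t).
\label{ratio}
\end{equation}
As a check, take a massless pair with $H^f=0$, $O_L=1/\sqrt2$ and $O_R=0$. Then Eq.~(\ref{ratio}) becomes $ig^2s/[48\pi(m_W^2-s)]$, the known width correction from one doublet.

For the antitop all couplings are conjugated. The dispersive parts then cancel in the rate difference, and $A(s)$ is twice the real part of Eq.~(\ref{ratio}). Since $(K,K)$ is real,
\begin{equation}
\boxed{\;A(s)=\sum_{ij}\frac{k}{12\sqrt2\,\pi\sqrt s}\;
\im\Big[(K,H^t-H^\ell)+\kappa\,(H^\ell,H^t)\Big]\;}
\label{open}
\end{equation}
The sum runs over the pairs with $m_++m_0<\sqrt s$. No integral is left. The term $(K,H^\ell)$ vanishes if $A_t$ is the only complex parameter, and it does not depend on the squark masses.

\subsection{The cut is closed}

Now let $m_++m_0>m$ for every pair. Let $\Gamma_f$ be the width of $t\to bf$, summed over photons and gluons, where $f$ is any of the five decay channels of the $W$. Put
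\[
A_f=\frac{\Gamma_f-\bar\Gamma_f}{\Gamma_f+\bar\Gamma_f},\qquad
\rho_f=m_W\Gamma(W\to f).
\]
Count every gauge or Yukawa coupling as $g$. Because of the $W$ pole, $\Gamma_f$ is of order $g^2$. We determine $\Gamma_f-\bar\Gamma_f$ at order $g^6$, the same order as the rate difference in section 3.1.

By $R$--parity, a CP--odd phase requires a closed loop of superpartners. That loop now has no cut, so the absorptive phase must come from SM particles. (The decay $t\to bW\chi^0\chi^0$, if open, matters only at order $g^8$. Its amplitude is of order $g^3$ and its rescattering into $bW$ is of order $g^4$.)

Let $B_{ft}$ be the chargino--neutralino box for $t\to bf$, projected on the tree amplitude. We normalize it so that it enters as $(m_W^2-s)^{-1}+B_{ft}$. Appendix C gives
\begin{equation}
B_{ft}=\frac1{16\pi^2g^2}\sum_{ij}\sum_{S,S'}V^*_{S'}\Big\langle\int[dx]\,J\Big\rangle ,
\label{box}
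\end{equation}
where $S$ belongs to the doublet $t$ and $S'$ to $f$. For scalars of the same and of opposite type,
\begin{align}
J_{\rm same}&=V_S\Big[\frac1\Delta+\frac{x_1s}{\Delta^2}\Big(x_2+\frac{x_3m^2}{\omega}\Big)\Big]
+T_S\,\frac{m\,m_1x_1s}{\omega\Delta^2},\label{Js}\\
J_{\rm opp}&=-\frac{m_2}{\Delta^2}\Big[V_S\,m_1+T_S\,m\Big(x_3+\frac{x_2s}{\omega}\Big)\Big],\label{Jo}\\
\Delta&=x_1m_1^2+x_2m_2^2+x_3m_S^2+x_4m_{S'}^2-x_1x_2s-x_1x_3m^2-x_3x_4u.\nonumber
\end{align}
The masses $m_{1,2}$ refer to the vertices of $S$, and $[dx]=d^4x\,\delta(1-\sum x_a)$ with $x_a\ge0$. We have $u=\omega-s$ in $J_{\rm same}$ and $u=m^2-\omega$ in $J_{\rm opp}$. The bracket is the average over $\omega$ between $s$ and $m^2$ with weight $\omega(m^2-\omega)$.

The box $B_{ff'}$ for the rescattering $f'\to f$ of two light doublets is the same expression with $m=0$ and $S$ in $f'$. It obeys $B_{ff'}=B_{f'f}^*$. Since there is no cut, the imaginary parts of all the $B$ come from the couplings alone.

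The graphs fall into two classes.

(1). Some graphs split in two when a $W$ line is cut. Their contribution to the rate is a factor for $t\to bW^*$ and the propagator, which is common to all $f$, times a factor for $W^*\to f$. Rescattering of $f$ into itself gives no asymmetry in the second factor \cite{Wolf}. A transition $f'\to f$ through a single $W$ is already part of the propagator. The remaining transitions begin with box graphs, and at our order only the supersymmetric box supplies a CP--odd phase. It multiplies the amplitude by $1+i\sum_{f'}\rho_{f'}B_{ff'}$, which gives the asymmetry $-2\sum_{f'}\rho_{f'}\im B_{ff'}$.

(2). The other graphs have no such $W$ line. Soft photons and gluons that connect the production and decay of the $W$ give resonant terms. These cancel in an inclusive rate up to a factor $\Gamma_W/m_W$ \cite{FKM}, so together with a CP--odd loop they are beyond our order. All other graphs of this class are non--resonant. At order $g^6$ they contribute only as one--loop boxes interfering with the tree graph. A box with a gluino exchanges a colour octet and does not interfere. This leaves $B_{ft}$. With $D=(m_W^2-s-im_W\Gamma_W)^{-1}$, the CP--odd part of $2\,{\rm Re}(D^*B_{ft})$ is $2m_W\Gamma_W|D|^2\,\im B_{ft}$. The asymmetry is therefore $2\sum_{f'}\rho_{f'}\im B_{ft}$, taken at $s=m_W^2$.

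Adding the two classes,
\[
A_f=A_0+2\sum_{f'}\rho_{f'}\im(B_{ft}-B_{ff'}),
\]
where $A_0$ is independent of $f$. CPT requires equal total widths, $\sum_f\rho_fA_f=0$. As $\im B_{ff'}$ is antisymmetric, this fixes $A_0=-2\sum_{f'}\rho_{f'}\im B_{f't}$. The same value follows directly from the cut graph $t\to bf'\to bW^*$. Hence
\begin{equation}
\boxed{\;A_f=2m_W\sum_{f'}\Gamma(W\to f')\;\im\big(B_{ft}-B_{f't}-B_{ff'}\big)\Big|_{s=m_W^2}\;}
\label{closed}
\end{equation}
The asymmetry measures the phase accumulated around the cycle $t\to f\to f'\to t$. A universal correction to the $Wtb$ vertex drops out.

\section{Numerical results}

For comparison with Ref.~\cite{BD} we use $m=175$ GeV, $m_W=80.33$ GeV, $\alpha_{\rm em}=1/128$ and $\sin^2\theta_W=0.232$. All numbers below follow from the formulae by hand.

\subsection{An exactly solvable point}

Take $\tan\beta=1$, $M_2=-\mu=m_0>0$ and $M_1\to\infty$. Only $A_t$ is complex. The lightest neutralino is $(\tilde H_d^0+\tilde H_u^0)/\sqrt2$, with mass $m_0$. Both charginos and the two other neutralinos have mass $m_+=(m_0^2+m_W^2)^{1/2}$. For $m_0>35$ GeV only the lightest neutralino enters the cut. It has no gaugino component, so $H^\ell=0$ and the bottom squark drops out.

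We may choose $Z^+=1$ and $Z^-=M_\chi/m_+$ in appendix A. For $j=1,2$ this gives $O_L=(0,\frac12)$ and $O_R=(-m_W,m_0)/(2m_+)$. For the top squark $\tilde t_n$ put $\xi_n=\im(Z_t^{1n}Z_t^{2n*})$. Then
\[
\sum_j\im\big(O_LV,\;O_LT,\;O_RT,\;O_RV\big)
=\frac{y\,\xi_n}{2\sqrt2}\Big(0,\;y,\;\frac{ym_0}{m_+},\;-\frac{gm_W}{m_+}\Big).
\]
The helicity sums that multiply the last three entries are $6/(2Pk)$ times
\[
\tau m_0(E_+Q_0+kQ_1),\qquad \tau m_+(E_0Q_0-\tfrac13kQ_1),\qquad m_+m_0Q_0 .
\]
Using $g=ym_W/m$, Eq.~(\ref{open}) becomes
\begin{equation}
A(s)=\frac{y^2m_0}{8\pi(m^2-s)}\sum_{n=1,2}\xi_n
\Big[\Big(\tau\sqrt s-\frac{m_W^2}{m}\Big)Q_0(z_n)+\frac23\,\tau k\,Q_1(z_n)\Big].
\end{equation}

Choose $m_0=36$ GeV, so that $m_+=88.03$ GeV. Choose equal diagonal entries in the top squark mass matrix, $A_t\simeq(36-401i)$ GeV, and top squark masses of 140 and 400 GeV. Then $\xi_1=-\xi_2=\frac12$. These masses obey all the limits of Ref.~\cite{BD}, although $\tan\beta$, $M_1$ and $|A_t|$ lie outside the ranges scanned there. With $\sqrt s=m_++m_0+h^2$ GeV we find
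\begin{center}
\begin{tabular}{c|cccccc}
$h$&1&2&3&4&5&6\\\hline
$\sqrt s$ (GeV)&125.03&128.03&133.03&140.03&149.03&160.03\\
$k$ (GeV)&7.18&14.51&22.13&30.17&38.71&47.82\\
$z_1$&1.464&1.198&1.408&1.908&2.937&5.812\\
$A(s)$ (\%)&0.772&1.236&1.051&0.847&0.707&0.608\\
weight&0.148&0.239&0.250&0.197&0.114&0.039
\end{tabular}
\end{center}
The weight is $w\,ds/dh$ divided by the exact integral of $w$. The trapezoidal rule gives
\begin{equation}
A^t_{CP}=0.94\% .
\end{equation}
Halving the step does not change these digits.

\subsection{A bound for all phases}

Let $\tan\beta\ge1$ and $m_+\ge m_c=100$ GeV. Let the third generation squarks and the sleptons be heavier than $M\ge500$ GeV. We show that at one loop, for all values of the other parameters,
\begin{equation}
\boxed{\;|A^e_{CP}|\le\frac{(23~{\rm GeV})^2}{M^2-m^2}\;}
\label{bound}
\end{equation}
This is below 0.1\% for $M\ge750$ GeV, and below 0.055\% for $M\ge1$ TeV. The proof has three steps.

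(1). \emph{Phase space.} Each of the vectors $p_{-\alpha}r_\beta$, $p_\alpha r_{-\beta}$ and $p_{-\alpha}r_{-\beta}$ has squared norm at most ${\cal N}^2=6E_+E_0+2k^2$. Put $x_\pm=(m_+^2\pm m_0^2)/s$. Then
\[
\frac{k{\cal N}^2}{\sqrt s}=\frac s2\sqrt\lambda\,\Theta,\qquad
\lambda=1-2x_++x_-^2,\qquad \Theta=2-x_+-x_-^2 .
\]
Since $x_+\ge x_-^2$, we have $\Theta\ge2\lambda$. The logarithmic derivative of $\sqrt\lambda\,\Theta$ with respect to $m_0^2/s$ is $-(1+x_-)/\lambda+(2x_--1)/\Theta$, which is therefore negative. By symmetry the function also decreases with $m_+$. Hence
\[
\frac{k{\cal N}^2}{\sqrt s}\le\Phi(s)=\frac{(s-m_c^2)^2(2s+m_c^2)}{2s^2}.
\]

(2). \emph{Propagators.} Each $\hat G$ is the angular average of a polynomial $G$ of Eq.~(\ref{G}) times a positive propagator. The propagator is at most $1/(M^2-m^2)$ for a squark and $1/M^2$ for a slepton. The mean of $G$ is 1 or $\tau$, and $\tau\le\tau_0=3/(2\sqrt2)$.

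Only $G^V_{\alpha\alpha}$ can be negative, and only for the top quark at $\sigma=s/m^2<\frac12$. Its negative part has mean $(1-2\sigma)^3/[4(1-\sigma)^2(1+2\sigma)]$, which is below 0.02 for $s\ge m_c^2$. Thus $|\hat G|\le\tau_0/(M^2-m^2)$ for squarks and $|\hat G|\le1/M^2$ for sleptons.

(3). \emph{Couplings.} Let $\|X\|^2=\sum_{ij}|X|^2$ and $\Lambda_f=\sum_S(\|V_S\|+\|T_S\|)$. Unitarity of the mixing matrices gives $\|O_L\|=\|O_R\|=\sqrt{3/2}$. With $g_Q^2=g^2/2+g'^2/18$ and the Cauchy--Schwarz inequality it also gives
\begin{align*}
\Lambda_t&\le\sqrt{g^2+y^2}\Big(\sqrt{g_Q^2+y^2}+\sqrt{\tfrac89g'^2+y^2}\Big)+g_Q(g+y)\le5.57,\\
\Lambda_\ell&=g\sqrt{2(g^2+g'^2)}\le0.69 .
\end{align*}

We now apply the Cauchy--Schwarz inequality to Eq.~(\ref{open}), first in $\alpha,\beta$ and then in $i,j$. Since $\kappa<4.1\times10^4~{\rm GeV}^2$,
\[
|A(s)|\le\frac{\Phi(s)}{12\sqrt2\,\pi(M^2-m^2)}
\Big[\sqrt6\,(\tau_0\Lambda_t+\Lambda_\ell)+\frac{\kappa\tau_0\Lambda_t\Lambda_\ell}{M^2}\Big]
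\le\frac{0.32\,\Phi(s)}{M^2-m^2}.
\]
Measure $s$ in units of $m_c^2$. The function $\Phi/(s-m_W^2)^2$ peaks at $s\simeq1.89$ and stays below 0.343. Over the window, $\int(m^2-s)^2(m^2+2s)\,ds=17.82$ and $\int w\,ds=37.98$. The weighted mean of $\Phi$ is thus below $0.161\,m_c^2$, and Eq.~(\ref{bound}) follows.

\subsection{Heavy superpartners}

Let all superpartner masses be of order $M\gg m$. The $M^{-2}$ term of each box is the coefficient of a gauge invariant product of two flavour diagonal, left--handed currents. Such an operator is Hermitian, so its coefficient is real. The asymmetry (\ref{closed}) therefore starts at order $M^{-4}$.

This term does not vanish. Take real $M_1=M_2=M$, a common soft mass $M$ for the sfermions, and real $\mu$ with $|\mu|\gg M$ and $|\mu|\cot\beta\lesssim M$. The higgsinos decouple. The only complex couplings left are the $T_S$ of the top squarks for a charged wino and a bino,
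\[
T_{\tilde t_n}=-\tfrac{2\sqrt2}{3}\,gg'\,Z_t^{1n}Z_t^{2n*}.
\]
For this pair $V_{S'}=\sqrt2\,gg'Y_f$ for both types of $S'$, where $Y_f$ is the hypercharge of the doublet. The $B_{ff'}$ are real.

At leading order in $m/M$, the terms in $x_1s/\omega$ and $x_2s/\omega$ cancel between Eqs.~(\ref{Js}) and (\ref{Jo}). Let $C_t$ be the off--diagonal element of the top squark mass matrix, so that $\im C_t=m\,\im A_t$. The remaining sum is
\[
\sum_nZ_t^{1n}Z_t^{2n*}\int[dx]\,\frac{x_3}{\Delta^2}
=-2C_t\int[dx]\,\frac{x_3^2}{M^6}=-\frac{C_t}{30M^6}.
\]
Hence $\im B_{ft}=-g'^2Y_f\,m^2\,\im A_t/(360\pi^2M^5)$. The quark channels make up $\frac23$ of $\Gamma_W\simeq2.1$ GeV, and $Y_\ell-Y_q=-\frac23$. Eq.~(\ref{closed}) gives
\begin{equation}
A_\ell=\frac{g'^2\,m_W\Gamma_W\,m^2\,\im A_t}{405\,\pi^2M^5}
\simeq1.7\times10^{-10}\Big(\frac{1~{\rm TeV}}{M}\Big)^4\frac{\im A_t}{M}.
\label{heavy}
\end{equation}
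The hadronic width has the asymmetry $-A_\ell/2$.

\section{Discussion}

Three remarks fix the scope of these results.

(1). None of them is a prediction for the LHC to observe. The point of section 4.1 is excluded by collider searches, like those of Ref.~\cite{BD}. It shows only that 0.55\% is not the maximum under those mass limits. Its window has a branching ratio of $1.3\times10^{-4}$ per lepton flavour, and its $A^e_{CP}$ is 0.14\%. The bound (\ref{bound}) is not optimal. Even so, for $M=1$ TeV and a branching ratio of $10^{-3}$, it implies that a one standard deviation effect needs more than $10^9$ decays.

(2). Eq.~(\ref{closed}) is the leading term in the couplings, with $m_b=m_c=m_\tau=0$. Terms with further loops or with light Yukawa couplings can fall as $M^{-2}$. They may compete with Eq.~(\ref{heavy}) for masses of a TeV or more, or at large $\tan\beta$. We have not calculated them.

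(3). When the cut is open, the whole width receives a further contribution from the rescattering $b\chi^+\chi^0\to bW^+$. It lies at the $W$ pole, outside the windows of $A^t_{CP}$ and $A^e_{CP}$, and is not included here.

\section{Summary}

We have obtained the leading rate asymmetry of $t\to b\ell^+\nu$ for arbitrary MSSM phases, on both sides of the $\chi^+\chi^0$ threshold. With the cut open, it is the imaginary part of a sum of scalar products of explicit four--component vectors. It can reach 0.94\% for light superpartners, and it obeys a bound that is independent of all phases and mixings. With the cut closed, it is generated by the $W$ width and a combination of three box amplitudes. It is nonzero even if $A_t$ is the only complex parameter, and it decouples as $M^{-4}$.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We follow the conventions of Refs.~\cite{Rosiek,BD}. With $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$,
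\begin{equation}
M_\chi=\begin{pmatrix}M_2&\sqrt2m_Ws_\beta\\ \sqrt2m_Wc_\beta&\mu\end{pmatrix}.
\end{equation}
In the basis $(\tilde B,\tilde W^3,\tilde H_d^0,\tilde H_u^0)$, with $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$,
\begin{equation}
M_{\chi^0}=\begin{pmatrix}
M_1&0&-m_Zs_Wc_\beta&m_Zs_Ws_\beta\\
0&M_2&m_Zc_Wc_\beta&-m_Zc_Ws_\beta\\
-m_Zs_Wc_\beta&m_Zc_Wc_\beta&0&-\mu\\
m_Zs_Ws_\beta&-m_Zc_Ws_\beta&-\mu&0\end{pmatrix}.
\end{equation}
The unitary matrices $Z^\pm$ and $Z_N$ make $(Z^-)^TM_\chi Z^+$ and $Z_N^TM_{\chi^0}Z_N$ diagonal and non--negative. The top squarks are $\tilde t_L=Z_t^{1n}\tilde t_n$ and $\tilde t_R=Z_t^{2n}\tilde t_n$, with
\begin{equation}
C_t=\sum_nZ_t^{1n}Z_t^{2n*}m^2_{\tilde t_n}=-m(A_t^*+\mu\cot\beta).
\end{equation}
The $W$ couplings are
\begin{equation}
O_L=-Z^{+*}_{1j}Z_N^{2i}+\tfrac1{\sqrt2}Z^{+*}_{2j}Z_N^{4i},\qquad
O_R=-Z^-_{1j}Z_N^{2i*}-\tfrac1{\sqrt2}Z^-_{2j}Z_N^{3i*}.
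\end{equation}
Put $n_\pm=\sqrt2\,(\pm\frac12gZ_N^{2i}+g'Y_fZ_N^{1i})$, with $Y_f=\frac16$ for quarks and $-\frac12$ for leptons. For $\tilde t_n$,
\begin{align}
a&=n_+Z_t^{1n*}+yZ_N^{4i}Z_t^{2n*},\qquad
c=gZ^+_{1j}Z_t^{1n*}-yZ^+_{2j}Z_t^{2n*},\nonumber\\
d&=yZ_N^{4i*}Z_t^{1n*}-\tfrac{2\sqrt2}3g'Z_N^{1i*}Z_t^{2n*}.
\end{align}
The other left--handed up type scalars have $a=n_+$, $c=gZ^+_{1j}$ and $d=0$. The left--handed down type scalars have $a=gZ^-_{1j}$ and $c=n_-$. Among them only $\tilde b_L$ has a nonzero $d$, namely $d=-yZ^{+*}_{2j}$.

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

In the rest frame of the pair, $t$ and $b$ both have momentum $P\hat z$. The chargino has momentum $k\hat n$, and $c_\theta=\hat z\cdot\hat n$. Let $\zeta_\pm$ and $\eta_\pm$ be the unit eigenvectors of $\vec\sigma\cdot\hat z$ and $\vec\sigma\cdot\hat n$. The left and right components of the spinors are
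\begin{align*}
u(\chi^+)&=(p_{-\alpha},\,p_\alpha)\,\eta_\alpha,&
v(\chi^0)&=(r_\beta,\,-r_{-\beta})\,\eta_\beta,\\
u(t\downarrow)&=(ms^{-1/4},\,s^{1/4})\,\zeta_-,&
u(t\uparrow)&=(s^{1/4},\,ms^{-1/4})\,\zeta_+,
\end{align*}
and $b_L=\sqrt{2P}\,\zeta_-$. Define $\vec j=b_L^\dagger\vec\sigma\,t_L$ and $\vec e_{\alpha\beta}=\eta_\alpha^\dagger\vec\sigma\,\eta_\beta$. Then $|\vec e_{\alpha\beta}|^2=2-\delta_{\alpha\beta}$.

Apart from $J=0$ terms, $W$ exchange gives
\begin{equation}
M_W=\frac{g^2}{\sqrt2}\,\frac{K_{\alpha\beta}}{m_W^2-s}\;\vec j\cdot\vec e_{\alpha\beta}.
\end{equation}
Scalar exchange gives the operator $(\bar bP_R\Psi_2)\,\bar\Psi_1(V_SP_L+T_SP_R)t$ times the propagator. We reorder it with $\delta_{ab}\delta_{cd}=\frac12(\delta_{ad}\delta_{cb}+\vec\sigma_{ad}\cdot\vec\sigma_{cb})$, including a minus sign for anticommuting fields. For up type $S$ we also charge conjugate the $\chi^+\chi^0$ bilinear. The amplitudes are
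\begin{align}
M_{\rm up}&=\frac{p_{-\alpha}\,[V_Sr_\beta\,\Omega_-(t_L)+T_Sr_{-\beta}\,\Omega_-(t_R)]}{4Pk\,(z_S+c_\theta)},\\
M_{\rm down}&=\frac{r_{-\beta}\,[V_Sp_\alpha\,\Omega_+(t_L)+T_Sp_{-\alpha}\,\Omega_+(t_R)]}{4Pk\,(z_S-c_\theta)},
\end{align}
where $\Omega_\pm(\psi)=(b_L^\dagger\psi)\,\delta_{\alpha\beta}\pm(b_L^\dagger\vec\sigma\psi)\cdot\vec e_{\alpha\beta}$.

The tree amplitude is $M_0=\frac12g^2\,\vec j\cdot\vec l/(m_W^2-s)$, where $\vec l$ is the lepton current. In the interference we therefore need $M\vec j^{\,*}$, summed over the top spin and averaged over $\hat z$. By rotational symmetry it equals $\hat M\,\vec e_{\alpha\beta}\sum|\vec j|^2/3$, with
\begin{equation}
\hat M=\frac{3}{(2-\delta_{\alpha\beta})\sum|\vec j|^2}\int_{-1}^1\frac{dc_\theta}{2}\sum M\,(\vec j\cdot\vec e_{\alpha\beta})^* .
\end{equation}
The same holds for the lepton factor. Multiplying the two gives Eq.~(\ref{ratio}).

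For top spin down, $b_L^\dagger\vec\sigma\psi=-\hat z\,b_L^\dagger\psi$. For spin up, $b_L^\dagger\psi=0$ and $b_L^\dagger\vec\sigma\psi$ is along $\vec\epsilon=\hat x+i\hat y$. Apart from a common factor $2P$, the two spins have weights $m^2/\sqrt s$ and $\sqrt s$ for $\psi=t_L$. Both have weight $m$ for $\psi=t_R$. The angular factors are
\begin{gather*}
\hat z\cdot\vec e_{\alpha\alpha}=\alpha c_\theta,\qquad
|\vec\epsilon\cdot\vec e_{\alpha,-\alpha}|^2=(1+\alpha c_\theta)^2,\\
|\hat z\cdot\vec e_{\alpha,-\alpha}|^2=|\vec\epsilon\cdot\vec e_{\alpha\alpha}|^2=1-c_\theta^2 .
\end{gather*}
Under the angular average, $\Omega_-(t_L)$ and $\Omega_-(t_R)$ are thus replaced by $-G^V$ and $-G^T$, where
\begin{align}
G^V_{\alpha\alpha}&=3(1+\alpha c_\theta)\,\frac{s+(m^2-s)\alpha c_\theta}{m^2+2s},\nonumber\\
G^V_{\alpha,-\alpha}&=\frac32(1+\alpha c_\theta)\,\frac{m^2+s-(m^2-s)\alpha c_\theta}{m^2+2s},\label{G}\\
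G^T_\alpha&=\tau\,(1+\alpha c_\theta).\nonumber
\end{align}
For $\Omega_+$ the sign is reversed, $\alpha\leftrightarrow\beta$ and $c_\theta\to-c_\theta$. Expanding in Legendre polynomials and using $\frac12\int P_n(c_\theta)\,dc_\theta/(z+c_\theta)=(-1)^nQ_n(z)$ gives Eqs.~(\ref{pw})--(\ref{Ghat}).

For $\ell^+\nu\to\chi^+\chi^0$, replace $b$ by an incoming $\ell^+$ along $\hat z$, and $t$ by the neutrino. Only the spin up term remains, and $P$ becomes $-\sqrt s/2$ in the propagators. This is the case $m=0$ of the same formulae.

\section*{Appendix C}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

We write the final doublet as $(\nu,\ell)$. Let ${\cal O}=(\bar b\gamma^\mu P_Lt)(\bar\nu\gamma_\mu P_L\ell)$, so that $B$ corresponds to ${\cal L}_{\rm eff}=-\frac12g^2B\,{\cal O}$. Let $k_1$ and $k_2$ be the momenta that $\Psi_1$ and $\Psi_2$ carry to the lepton side, and let $\omega=2p_t\cdot p_\ell$. At fixed $s$ the phase space is flat in $\omega$.

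For scalars of the same type, $\Psi_1$ joins $t$ to $\nu$ and $\Psi_2$ joins $b$ to $\ell$. The numerator is
\[
-V^*_{S'}\,\big[\bar\nu(V_S\slashed k_1P_L+T_Sm_1P_R)t\big]\big[\bar b\slashed k_2P_L\ell\big].
\]
Introduce Feynman parameters and shift the loop momentum $l$. After using the Dirac equations, $k_1\to l+x_2p_\ell+x_3p_t$ and $k_2\to-l+x_1p_\nu$. The loop integral and a Fierz transformation give
\begin{equation}
{\cal L}_{\rm eff}=-\frac{V^*_{S'}}{16\pi^2}\int[dx]\Big\{\frac{V_S\,{\cal O}}{2\Delta}
+\frac{x_1}{\Delta^2}\big[\bar\nu\,\Gamma_1t\big]\big[\bar b\slashed p_\nu P_L\ell\big]\Big\},
\end{equation}
with $\Gamma_1=V_S(x_2\slashed p_\ell+x_3\slashed p_t)P_L+T_Sm_1P_R$.

In spinor--helicity notation every term has the form $[\nu b]\langle\ell|\Gamma\,u_t$. The operator ${\cal O}$ has $\Gamma=2$, and the last product has $\Gamma=\slashed p_\nu\Gamma_1$. Summed over the top spin, the interference with the tree graph is proportional to $(m^2-\omega)\langle\ell|\Gamma(\slashed p_t+m)|\ell]$. For the tree graph itself this gives the weight $\omega(m^2-\omega)$. Relative to ${\cal O}$, the structures $\slashed p_\ell P_L$, $\slashed p_tP_L$ and $P_R$ in $\Gamma_1$ count as
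\[
\frac s2,\qquad \frac{sm^2}{2\omega},\qquad \frac{sm}{2\omega}.
\]
This proves Eq.~(\ref{Js}).

For scalars of opposite type, $\Psi_1$ joins $t$ to $\ell$ and $\Psi_2$ joins $b$ to $\nu$. Now
\begin{equation}
{\cal L}_{\rm eff}=\frac{V^*_{S'}}{16\pi^2}\int[dx]\,\frac{m_2}{\Delta^2}
\big[\overline{\ell^c}\,(V_Sm_1P_L+T_S\slashed K_1P_R)\,t\big]\big[\bar bP_R\nu^c\big],
\end{equation}
with $K_1=x_2p_\nu+x_3p_t$. We have $(\overline{\ell^c}P_Lt)(\bar bP_R\nu^c)=\frac12{\cal O}$. In the interference, $\slashed K_1P_R$ counts as $2m\,K_1\cdot p_\ell/\omega=m(x_3+x_2s/\omega)$ times $P_L$. This proves Eq.~(\ref{Jo}).

The two calculations check each other. Continue Eq.~(\ref{box}) above the $\chi^+\chi^0$ threshold and take heavy sfermions. Its absorptive part is then $\sum_{ij}k\,(H^\ell,H^t)/(48\pi g^2\sqrt s)$, as Eq.~(\ref{ratio}) requires.

\end{document}
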